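# Optimal Approximation Ratios for Constrained $k$-Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximization of a $k$-submodular function under a matroid constraint or a fixed number of knapsack constraints. The best known worst-case ratios were at most $1/2$, even for monotone functions. For non-monotone functions under a matroid the best was $0.48$.

Up to an arbitrarily small loss, we obtain $1/2$ for $k=2$, $k/(2k-1)$ for $k\ge8$, and $0.5360\ldots$ for $3\le k\le7$. For monotone functions we obtain $\min\{1-1/\mathrm e,\ k/(2k-1)\}$. In the value-oracle model, the ratios for $k=2$, for $k\ge8$, and for monotone functions are optimal. The constant $0.5360\ldots$ is optimal when the objective may take negative values, which our algorithm allows. The same ratios hold online, with $O(\sqrt T)$ regret, over every compact convex support region.

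## 1. Introduction

### 1.1 The problem

Let $V=\{1,\dots,n\}$ and $k\ge2$. A *labeling* is a vector $s\in\{0,1,\dots,k\}^V$, where label $0$ means unselected. Its *support* is the set of selected elements. Write $s\preceq t$ if $t$ extends $s$. For $s_e=0$, let $\Delta_{e,i}f(s)$ be the change in $f$ when $e$ receives label $i$.

By Ward and Živný [WZ], a real-valued function $f$ is $k$-submodular if and only if
$$
\Delta_{e,i}f(s)\ge\Delta_{e,i}f(t)\quad(s\preceq t,\ t_e=0),\qquad
\Delta_{e,i}f(s)+\Delta_{e,j}f(s)\ge0\quad(i\ne j).
$$
It is *monotone* if all marginals are nonnegative. We maximize $f$, given by a value oracle, subject to a constraint on the support.

Write $|z|=\sum_i z_i$ and $\Sigma=\{z\in\mathbb R_+^k:|z|\le1\}$. For $x\in\Sigma^V$, the multilinear extension $F(x)$ is the expected value of $f$ when each $e$ independently receives label $i$ with probability $x_{e,i}$. For a nonempty compact convex $P\subseteq[0,1]^V$, put
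$$
\mathcal K(P)=\{x\in\Sigma^V:(|x_e|)_{e\in V}\in P\}.
$$
Finally, let $L=\max_{e,i}\Delta_{e,i}f(0)$.

### 1.2 Previous results

Aggarwal [A] proved a linearization inequality for nonnegative $f$ over down-closed regions $P$. It gives offline and online ratios that depend on the diagonal level $\zeta=\max\{t:t\mathbf 1\in P\}$.

- At $\zeta=0$ the ratios are $0.4456$ for $k=2$ and $0.4541$ for $k\ge3$.
- At $\zeta=1$, where there is no constraint, they are $1/2$ for $k=2$, $(\sqrt{17}-3)/2$ for $k=3,4$, and $k/(2k-1)$ for $k\ge5$.

Later work improved the offline ratios. To our knowledge, the best previous guarantees are as follows.

| Constraint | Nonnegative $f$ | Monotone $f$ |
|---|---|---|
| Matroid | $0.48$ [WWY] | $1/2$ [S] |
| Cardinality or one knapsack | $1/2$ [CCG+] | $1/2$ [OY, W] |
| Fixed number of knapsacks | $1/2-\varepsilon$ [CGJY] | $1/2-\varepsilon$ [ZHW] |

Without constraints, Iwata, Tanigawa and Yoshida [ITY] obtained $k/(2k-1)$ for monotone $f$, and Chen [C] proved this optimal.

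### 1.3 New results

Let $\alpha_*=0.53607\ldots$ be the root in $(0,1)$ of
$$
-2\ln(1-\alpha)-\alpha=1 .
$$
It satisfies $8/15<\alpha_*<7/13$. Define
$$
\alpha_k=\begin{cases}1/2,&k=2,\\ \alpha_*,&3\le k\le7,\\ k/(2k-1),&k\ge8,\end{cases}
\qquad
\alpha_k^{\rm mon}=\begin{cases}1-1/\mathrm e,&k=2,\\ k/(2k-1),&k\ge3.\end{cases}
$$

We treat two cases together.

- In the *general case*, $f$ is any real-valued $k$-submodular function. Call $\alpha>0$ *admissible* if $\alpha\le\alpha_k$ and $\alpha<\alpha_*$.
- In the *monotone case*, $f$ is also monotone. Call $\alpha>0$ admissible if $\alpha\le\alpha_k^{\rm mon}$ and $\alpha<1-1/\mathrm e$.

**Theorem 1 (linearization).** Let $\alpha$ be admissible. There is an explicit map $\Phi:\Sigma^V\to\Sigma^V$, independent of $f$, with $|\Phi(x)_e|=|x_e|$ for every $e$. There is also an explicit vector field $g_f$, linear in $f$, such that
$$
F(y)-f(0)\ \le\ \frac1\alpha\bigl(F(\Phi(x))-f(0)\bigr)+\langle g_f(x),\,y-x\rangle
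\qquad\text{for all }x,y\in\Sigma^V. \tag{1}
$$

Since $\Phi$ preserves masses, it maps every $\mathcal K(P)$ into itself. No diagonal level or down-closedness is needed.

**Theorem 2 (algorithms).** Fix an admissible $\alpha$, and let $\varepsilon>0$.

**(a)** Given linear optimization over $P$, a randomized algorithm running in time $\operatorname{poly}(n,k,1/\varepsilon)$ finds $x\in\mathcal K(P)$ with
$$
\mathbb E F(x)-f(0)\ge\alpha\Bigl(\max_{\mathcal K(P)}F-f(0)\Bigr)-\varepsilon L .
$$

**(b)** Suppose the support must be independent in a matroid, be a base of a matroid, or satisfy a fixed number of knapsack constraints. For fixed $\varepsilon$, a randomized polynomial-time algorithm finds a feasible labeling $s$ with
$$
\mathbb E f(s)-f(0)\ge(\alpha-\varepsilon)(\mathrm{OPT}-f(0)).
$$
In particular, if $f(0)\ge0$, the ratios $\alpha_k-\varepsilon$ and, for monotone $f$, $\alpha_k^{\rm mon}-\varepsilon$ are achievable.

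**(c)** Let $f_1,\dots,f_T$ be fixed in advance, with marginals bounded by a known $L$. Given Euclidean projections onto $\mathcal K(P)$, a learner that commits to $a_t\in\mathcal K(P)$ before querying $f_t$ can ensure, for every $y\in\mathcal K(P)$,
$$
\alpha\sum_t\bigl(F_t(y)-f_t(0)\bigr)-\mathbb E\sum_t\bigl(F_t(a_t)-f_t(0)\bigr)\le2Ln\sqrt{2kT}.
$$
It makes $O(nk)$ value queries per round. Under a matroid constraint it can play feasible labelings.

**Theorem 3 (optimality).** Fix $k\ge2$ and $\varepsilon>0$. Under a cardinality constraint, no randomized algorithm with polynomially many value queries achieves any of the following:

1. ratio $\alpha_k^{\rm mon}+\varepsilon$ for nonnegative monotone $f$;
2. ratio $\alpha_k+\varepsilon$ for nonnegative $f$, when $k=2$ or $k\ge8$;
3. ratio $\alpha_k+\varepsilon$ for real-valued $f$ with $f(0)=0$.

Items 1 and 2 follow from known lower bounds; what is new is that Theorem 2 matches them. The bound $\alpha_*$ in item 3 is new.

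For $k=2$ and $k\ge8$, support constraints therefore cost nothing in the approximation ratio. The value that [A] reaches only at $\zeta=1$ holds for every region.

For **nonnegative non-monotone** functions with $3\le k\le7$, we do not determine the optimal ratio. It lies between $\alpha_*$ and $k/(2k-1)$. In that range $\alpha_*$ improves every entry of the table, but the geometry-dependent ratio of [A] remains larger when $\zeta$ is close to $1$.

### 1.4 Method and credit

The comparison in [A] makes one pass through the elements, using a one-element rule with a fixed cost $c$. We make many passes with increasing costs, and each pass labels part of the remaining probability.

Our one-element rules are the unweighted rules of [A]. The new ingredients are a mass bound for these rules (Lemma 4), a schedule under which that bound telescopes (Lemmas 5 and 6), and the multi-pass comparison.

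Hybrids of the optimum and the current solution go back to [WZ, ITY]. Varying weights on such hybrids appear in [CCG+, CGJY, WWY], and [WWY] also fills unused probability with the optimal labels. The passage from (1) to online linear optimization follows [PA, A].

## 2. Preliminaries

Let $\mathbf e_1,\dots,\mathbf e_k$ be the unit vectors of $\mathbb R^k$, and put $\mathbf e_0=0$. In the general case let
$$
\mathcal A=\{a\in\mathbb R^k:a_i+a_j\ge0\text{ for }i\ne j\}.
$$
In the monotone case let $\mathcal A=\mathbb R_+^k$. We use three standard facts [ZHW, A].

**(F1)** $F$ is affine in each block $x_e$. Its gradient $\nabla_eF(x)$ is the expected vector of marginals of $e$ at a labeling of the other elements drawn from $x$. Hence $\nabla_eF(x)\in\mathcal A$.

**(F2)** If $x\le x'$, then $\nabla F(x)\ge\nabla F(x')$. Indeed, samples from $x$ and $x'$ can be coupled so that the second extends the first.

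**(F3)** Every marginal lies in $[-L,L]$. The upper bound follows from diminishing returns, and the lower bound then follows from the pairwise inequality.

We also use the pairing inequality of [A]:
$$
b\ge0,\quad 2\max_i b_i\le|b|,\quad a\in\mathcal A\qquad\Longrightarrow\qquad b\cdot a\ge0. \tag{2}
$$
This is clear if $a\ge0$. If $a_i<0$, then $a_j\ge-a_i$ for all $j\ne i$, so $b\cdot a\ge-a_i(|b|-2b_i)\ge0$.

As in [A], running times count arithmetic operations and oracle calls.

## 3. A rule for one element

Let $z\in\Sigma$, $Z=|z|$, $z_0=1-Z$ and $c>0$. A *$c$-rule at $z$* consists of $p\in\Sigma$ and $\varphi_0,\dots,\varphi_k\in\mathbb R^k$ with the following properties.

**(R1)** For all $\ell\in\{0,\dots,k\}$, all $a\in\mathcal A$ and all $A\ge a$,
$$
(1-|p|)\,\mathbf e_\ell\cdot A+(|p|\,\mathbf e_\ell-p)\cdot a\le\varphi_\ell\cdot A .
$$

**(R2)** $\sum_{\ell=0}^kz_\ell\varphi_\ell=cp$.

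**(R3)** $\|\varphi_\ell-\varphi_0\|_1\le2$ for all $\ell$.

Define the following parameters.

| Case | $\psi(c)$ | $\eta(c)$ | $c_{\min}$ |
|---|---|---|---|
| Monotone | $\frac1c$ | $\frac1k$ | $1-\frac1k$ |
| General, $k=2$ | $\frac{c+2}{c(c+1)}$ | $0$ | $1$ |
| General, $k\ge3$ | $\frac{c+2}{c(c+1)}$ | $\min\{\frac1k,\frac17,\frac1{2c+3}\}$ | $1-\min\{\frac1k,\frac17\}$ |

In every case $\eta(c)=1-c_{\min}$ for $c\le2$. Hence $c+\eta(c)\ge1$ whenever $c\ge c_{\min}$.

**Lemma 4.** For $c\ge c_{\min}$ and $z\in\Sigma$, one can compute in polynomial time a $c$-rule at $z$ with
$$
|p|\le\frac Z\gamma,\qquad\text{where}\quad\gamma=\frac{1-Z}{\psi(c)}+Z\bigl(c+\eta(c)\bigr). \tag{3}
$$

Since $\gamma\ge Z$, the bound (3) includes $|p|\le1$. If $Z=0$, take $p=0$ and $\varphi_\ell=\mathbf e_\ell$. For the rest of the proof assume $Z>0$, sort the labels so that $z_1\ge\dots\ge z_k$, and put
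$$
q_i=\frac{z_i}{c+z_i}.
$$
Then $z_i(1-q_i)=cq_i$, and Jensen's inequality gives
$$
|q|\le\frac Z{c+Z/k}. \tag{4}
$$

For $p\ge0$, put $p_0=0$ and $p^{(\ell)}=p-p_\ell\mathbf e_\ell$. Since $|p|\ge p_\ell$ and $a\le A$, the left side of (R1) is at most
$$
(1-p_\ell)\,\mathbf e_\ell\cdot A-p^{(\ell)}\cdot a. \tag{5}
$$

### 3.1 The monotone case

Take $p=q$ and $\varphi_\ell=(1-p_\ell)\mathbf e_\ell$. Property (R1) follows from (5) and $a\ge0$. Property (R2) is the identity $z_i(1-q_i)=cq_i$, and (R3) is clear. Here $\gamma=c+Z/k$, so (3) is (4).

### 3.2 The general case with $k=2$

Put $\kappa=z_1-z_2$ and $t=\kappa/(c+1)\in[0,1]$. Set
$$
\varphi_0=t\,\mathbf e_2,\qquad\varphi_1=(1-t)\mathbf e_1,\qquad\varphi_2=(1+t)\mathbf e_2,
$$
and define $p\ge0$ by (R2). Property (R3) is clear. Subtracting and adding the two coordinates of (R2) gives
$$
c(p_1-p_2)=\kappa-t=ct,\qquad c|p|=Z+\frac{\kappa(1-Z-\kappa)}{c+1}.
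$$
Thus $p_1-p_2=t$. Using $a_1+a_2\ge0$ and $a\le A$, the three instances of (R1) are
$$
\begin{aligned}
-p\cdot a&\le(p_1-p_2)a_2\le tA_2,\\
(1-|p|)A_1+p_2(a_1-a_2)&\le(1-|p|+2p_2)A_1=(1-t)A_1,\\
(1-|p|)A_2+p_1(a_2-a_1)&\le(1-|p|+2p_1)A_2=(1+t)A_2.
\end{aligned}
$$

For the mass, $0\le\kappa\le Z$ gives
$$
\kappa(1-Z-\kappa)\le(1-Z)\kappa(1-\kappa)\le(1-Z)\frac\kappa{1+\kappa}\le\frac{(1-Z)Z}{1+Z}.
$$
Since $(c+1)(1+Z)\ge c+1+Z$, we obtain
$$
|p|\le\frac Zc\Bigl(1+\frac{1-Z}{c+1+Z}\Bigr)=\frac{Z(c+2)}{c(c+1+Z)}=\frac Z\gamma .
$$

### 3.3 The general case with $k\ge3$

Write $\eta=\eta(c)$ and $M=Z/\gamma$. Here $c\ge6/7$, $\eta\le1/7$, and
$$
\gamma=c-(1-Z)\frac c{c+2}+\eta Z. \tag{6}
$$
We need three upper bounds on $\gamma$:
$$
\gamma\le c+\eta Z,\qquad
\gamma\le\frac{c+1}{c+2}(c+Z),\qquad
\gamma\le(1-\eta)\Bigl(c+\frac Z2\Bigr). \tag{7}
$$
The first is immediate. The other two are affine in $Z$, so it suffices to check the endpoints. The second is an equality at $Z=0$ and reads $\eta\le1/(c+2)$ at $Z=1$. The third reads $\eta\le1/(c+2)$ at $Z=0$ and $\eta\le1/(2c+3)$ at $Z=1$.

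By (4), the first bound and $\eta\le1/k$, we have $|q|\le M$.

**The construction.** For a level $\pi\ge0$, define
$$
p_i=\max\{q_i,\pi\},\qquad
v_i=(c+z_i)p_i-z_i=(c+z_i)(p_i-q_i)\ge0\qquad(1\le i\le k),
$$
$$
E_\ell=\Bigl(2\max_ip^{(\ell)}_i-|p^{(\ell)}|\Bigr)_+\quad(0\le\ell\le k),\qquad
\Gamma(\pi)=|v|-\sum_{\ell=0}^kz_\ell E_\ell .
$$
The function $\Gamma$ is continuous and piecewise linear with polynomially many pieces, and $\Gamma(0)\le0$. Choose a level $\bar\pi$ at which $|p|=M$. We prove below that
$$
\Gamma(\bar\pi)\ge0. \tag{8}
$$
Given (8), take $\pi$ to be the least zero of $\Gamma$. Then $\pi\le\bar\pi$, so (3) holds. Let $\theta=v/|v|$ if $v\ne0$, and $\theta=\mathbf e_k$ otherwise. Set
$$
\varphi_\ell=(1-p_\ell)\mathbf e_\ell+E_\ell\theta .
$$

Since $\sum_\ell z_\ell E_\ell=|v|$, coordinate $i$ of $\sum_\ell z_\ell\varphi_\ell$ is $z_i(1-p_i)+v_i=cp_i$. This is (R2). Property (R3) holds because $0\le E_\ell\le1$.

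For (R1), we check that $b=p^{(\ell)}+E_\ell\theta$ satisfies the hypothesis of (2). This is immediate if $E_\ell=0$. Otherwise let $i$ index the largest coordinate of $p^{(\ell)}$, and choose a nonzero label $j\notin\{i,\ell\}$. Then $p_i>p_j\ge p_k\ge\pi$. Hence $v_i=0$ and $i\ne k$, so $\theta_i=0$. It follows that $b_i=p_i$ and $|b|=2p_i$, as required.

Now (2) gives $-p^{(\ell)}\cdot a\le E_\ell\,\theta\cdot a\le E_\ell\,\theta\cdot A$. Together with (5), this is (R1).

**Proof of (8).** All quantities are now taken at level $\bar\pi$. If $\bar\pi\ge q_1$, then $p$ is uniform and every $E_\ell$ vanishes, so (8) holds. Assume $\bar\pi<q_1$. Then $p_1=q_1$, $E_0=(2q_1-M)_+$, and
$$
\Gamma(\bar\pi)=cM-Z-(1-Z)E_0+\sum_{\ell=1}^kz_\ell(p_\ell-E_\ell). \tag{9}
$$
We claim that
$$
p_1-E_1\ge\min\{q_1,M-2q_2\},\qquad
p_\ell-E_\ell\ge\min\{q_\ell,M-2q_1\}\quad(\ell\ge2). \tag{10}
$$
For $\ell\ge2$ we have $E_\ell=(2q_1-M+p_\ell)_+$, so $p_\ell-E_\ell=\min\{p_\ell,M-2q_1\}$. For $\ell=1$, the bound is an equality if $p_2=q_2$. If $p_2>q_2$, then $p_2=p_3$ and $E_1=0$. This proves (10).

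If $2q_1+q_2\le M$, then $E_0=0$, and (10) gives $p_\ell-E_\ell\ge q_\ell$ for every $\ell\ge1$. Hence
$$
\Gamma(\bar\pi)\ge cM-\sum_{\ell\ge1}z_\ell(1-q_\ell)=c(M-|q|)\ge0 .
$$

So assume $2q_1+q_2>M$. The second bound in (7) gives $q_1\le\frac Z{c+Z}\le\frac{c+1}{c+2}M$, and thus $E_0\le\frac c{c+2}M$. Since $cM-Z=(c-\gamma)M$, equation (6) yields
$$
cM-Z-(1-Z)E_0\ge-\eta ZM. \tag{11}
$$

Normalize by setting
$$
w_i=\frac{z_i}Z,\qquad Q(w)=\frac{\gamma w}{c+Zw},\qquad Q_i=Q(w_i)=\frac{q_i}M .
$$
By (9)–(11), it suffices to show that $2Q_1+Q_2>1$ implies
$$
S:=w_1\min\{Q_1,1-2Q_2\}+\sum_{j\ge2}w_j\min\{Q_j,1-2Q_1\}\ \ge\ \eta .
$$

The function $Q$ is increasing and concave. From (7), $c\ge6/7$ and $\eta\le1/7$ we get
$$
Q(w)\le\tfrac76w,\qquad Q(w)\le w\ \text{ for }w\ge\tfrac14,\qquad1-2Q(\tfrac12)\ge\eta. \tag{12}
$$
These imply
$$
w\bigl(1-2Q(w')\bigr)+w'\bigl(1-2Q(w)\bigr)\ge\eta
\qquad\text{if }w,w'\ge0,\ \ \tfrac12\le w+w'\le1. \tag{13}
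$$
To see this, put $t=w+w'$. Concavity and monotonicity give
$$
wQ(w')+w'Q(w)\le t\,Q(2ww'/t)\le t\,Q(t/2).
$$
So the left side of (13) is at least
$$
t\bigl(1-2Q(t/2)\bigr)=t-\frac{\gamma t^2}{c+Zt/2}.
$$
This is concave in $t$. By (12), it is at least $1/4$ at $t=1/2$ and at least $\eta$ at $t=1$. This proves (13).

There are four cases.

*Case 1: $Q_1\le\frac12$ and $Q_1\le1-2Q_2$.* All terms of $S$ are nonnegative, so we may keep only the first two. Using $w_i\ge\frac67Q_i$ and $Q_2>1-2Q_1\ge0$,
$$
S\ge w_1Q_1+w_2(1-2Q_1)\ge\tfrac67\bigl(Q_1^2+(1-2Q_1)^2\bigr)\ge\tfrac67\cdot\tfrac15>\tfrac17\ge\eta .
$$

*Case 2: $Q_1\le\frac12$ and $Q_1>1-2Q_2$.* Then $Q_2>\frac14\ge Q(\frac14)$, so $w_1\ge w_2>\frac14$. Keep the first two terms of $S$ and apply (13) to $(w_1,w_2)$.

*Case 3: $Q_1>\frac12$ and $Q_1>1-2Q_2$.* Here
$$
S=w_1(1-2Q_2)+(1-w_1)(1-2Q_1).
$$
Use $Q_2\le Q(1-w_1)$ and apply (13) to $(w_1,1-w_1)$.

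*Case 4: $Q_1>\frac12$ and $Q_1\le1-2Q_2$.* By (12), $w_1>\frac12$ and $Q_1\le w_1$. We have $S=1-w_1+(3w_1-2)Q_1$, which is affine in $Q_1\in[\frac12,w_1]$. Therefore
$$
S\ge\min\{w_1/2,\ 1-3w_1+3w_1^2\}\ge\tfrac14>\eta .
$$

This proves (8) and Lemma 4. ∎

## 4. Proof of Theorem 1

### 4.1 The schedule

Let $\rho(u)=\frac{1+u}{1-u}$ in the general case and $\rho(u)=\frac1{1-u}$ in the monotone case. In both cases $\rho$ is increasing on $[0,1)$, $\rho(0)=1$, and
$$
\psi(c)=u\rho(u)\qquad\text{when }u=\frac1{1+c}.
$$
The integral $I=\int_0^\alpha\rho(u)\,du$ equals $-2\ln(1-\alpha)-\alpha$ in the general case and $-\ln(1-\alpha)$ in the monotone case. Admissibility gives $I<1$.

Fix an integer $N\ge2/(1-I)$. For example, $N=250$ works whenever $\alpha$ is one of the rational values of $\alpha_k$ or $\alpha_k^{\rm mon}$. For $j=1,\dots,N$, put
$$
W_j=1-\frac{j-1}N,\qquad u_j=\alpha W_j,\qquad c_j=\frac1{u_j}-1,\qquad
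\sigma_j=\frac\alpha N\sum_{i=1}^j\rho(u_i).
$$
Also put $W_{N+1}=0$ and $\sigma_0=0$. Admissibility and $\alpha_*<7/13$ give $c_j\ge c_1=1/\alpha-1\ge c_{\min}$. Note that
$$
\sigma_j-\sigma_{j-1}=\frac{\psi(c_j)}{NW_j}. \tag{14}
$$

**Lemma 5.** We have $\sigma_N\le1$. For $1\le j\le N$,
$$
\sigma_{j-1}\le\psi(c_j)\bigl(c_j+\eta(c_j)-1\bigr).
$$

*Proof.* Comparing the upper and lower Riemann sums of $\rho$ gives
$$
\sigma_N\le I+\frac{\alpha(\rho(\alpha)-1)}N\le I+\frac2N\le1 .
$$
The middle inequality uses $\alpha<7/13$ in the general case and $\alpha<2/3$ in the monotone case.

We have two bounds on $\sigma_{j-1}$. Since $\rho(u_i)\le\rho(\alpha)$,
$$
\sigma_{j-1}\le(\alpha-u_j)\rho(\alpha)=(c_j-c_1)\,u_j\,\psi(c_1). \tag{15}
$$
Since $\sigma_N\le1$ and $\rho\ge1$,
$$
\sigma_{j-1}\le1-u_j=\frac{c_j}{c_j+1}. \tag{16}
$$

*General case, $c_j\le2$.* Here $c_j+\eta(c_j)-1=c_j-c_{\min}\ge c_j-c_1$. Also
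$$
\psi(c_1)\le\psi(6/7)<2\le1+2/c_j=\rho(u_j).
$$
Thus $u_j\psi(c_1)\le\psi(c_j)$, and (15) gives the claim.

*General case, $c_j>2$.* Here
$$
\psi(c_j)(c_j-1)=\frac{c_j^2+c_j-2}{c_j(c_j+1)}\ge\frac{c_j}{c_j+1},
$$
so (16) gives the claim.

*Monotone case.* Again $c_j+\eta(c_j)-1\ge c_j-c_1$. If $\psi(c_1)\le\rho(u_j)$, use (15) as above. Otherwise $c_1<c_j/(c_j+1)$. Then $\psi(c_j)(c_j-c_1)=1-c_1/c_j>c_j/(c_j+1)$, and (16) applies. ∎

### 4.2 The map $\Phi$

Fix one block $z=x_e$, with mass $Z$. For each $j$, let $(p^j,\varphi^j)$ be the $c_j$-rule at $z$ from Lemma 4, and put $m_j=|p^j|$. Starting from $r_0=1$, define
$$
\lambda_j=\frac{r_{j-1}}{N(1-m_j)+m_j/W_j},\qquad
\delta^j=\frac{\lambda_j}{W_j}\,p^j,\qquad
r_j=r_{j-1}-|\delta^j| .
$$
Pass $j$ assigns the label probabilities $\delta^j$ and leaves probability $r_j$ unassigned. The definitions give
$$
\frac{r_j}N=\lambda_j(1-m_j),\qquad W_j\delta^j=\lambda_jp^j. \tag{17}
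$$
By induction, $r_j\ge0$ and $\lambda_j\ge0$. Moreover
$$
\lambda_j=\frac{r_j}N+W_j|\delta^j|=W_jr_{j-1}-W_{j+1}r_j,
\qquad\text{so}\qquad\sum_{j=1}^N\lambda_j=1. \tag{18}
$$

**Lemma 6.** The total assigned mass $1-r_N$ is at most $Z$.

*Proof.* This is clear if $Z=1$, so let $Z<1$. Let $\gamma_j$ be the quantity $\gamma$ of (3) at $c=c_j$. By Lemma 5,
$$
\gamma_j-Z=\frac{1-Z}{\psi(c_j)}+Z\bigl(c_j+\eta(c_j)-1\bigr)\ge\frac{1-Z+\sigma_{j-1}Z}{\psi(c_j)}>0 .
$$
By Lemma 4, $m_j<1$ and $m_j/(1-m_j)\le Z/(\gamma_j-Z)$. In particular, every $r_j$ is positive. Using (17) and (14),
$$
\frac{r_{j-1}}{r_j}=1+\frac1{NW_j}\cdot\frac{m_j}{1-m_j}
\le1+\frac{(\sigma_j-\sigma_{j-1})Z}{1-Z+\sigma_{j-1}Z}
=\frac{1-Z+\sigma_jZ}{1-Z+\sigma_{j-1}Z}.
$$
The product over $j$ telescopes. Since $\sigma_N\le1$, it gives $1/r_N\le1/(1-Z)$. ∎

Apply this construction to every block, adding a subscript $e$. Put $\xi^j_e=\sum_{i\le j}\delta^i_e$, with $\xi^0=0$, and define
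$$
\Phi(x)_e=\xi^N_e+\bigl(|x_e|-|\xi^N_e|\bigr)\frac{\mathbf e_1+\mathbf e_2}2 .
$$
The added mass is nonnegative by Lemma 6, and $|\Phi(x)_e|=|x_e|$. By (F1), adding equal masses of two labels cannot decrease $F$. Hence
$$
F(\Phi(x))\ge F(\xi^N). \tag{19}
$$

### 4.3 The field and the comparison

Let $\xi^{j,e}$ agree with $\xi^j$ on the elements before $e$, and with $\xi^{j-1}$ on the others. Define
$$
A^j_e=\nabla_eF(\xi^{j,e}),\qquad
g_f(x)_{e,\ell}=\sum_{j=1}^N\lambda_{e,j}\,(\varphi^j_{e,\ell}-\varphi^j_{e,0})\cdot A^j_e. \tag{20}
$$
By (F1), the gain in pass $j$ is
$$
G_j:=F(\xi^j)-F(\xi^{j-1})=\sum_e\delta^j_e\cdot A^j_e. \tag{21}
$$

Fix a labeling $o$. Define hybrid points $h^j\in\Sigma^V$ by
$$
h^j_e=\xi^j_e+r_{e,j}\,\mathbf e_{o_e}.
$$
Then $F(h^0)=f(o)$ and $h^j\ge\xi^j$. We make two comparisons.

First, change $\xi^j$ into $h^j$ one block at a time. Every intermediate point dominates $\xi^j$, and hence every $\xi^{j,e}$. By (F1) and (F2),
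$$
F(h^j)-F(\xi^j)\le\sum_er_{e,j}\,\mathbf e_{o_e}\cdot A^j_e. \tag{22}
$$

Second, change $h^{j-1}$ into $h^j$ one block at a time, in the order $1,\dots,n$. Let $a^j_e\in\mathcal A$ be the gradient in block $e$ when that block is changed. The point at that moment dominates $\xi^{j,e}$, so $a^j_e\le A^j_e$. By (F1),
$$
F(h^{j-1})-F(h^j)=\sum_e\bigl(|\delta^j_e|\,\mathbf e_{o_e}-\delta^j_e\bigr)\cdot a^j_e. \tag{23}
$$

For any numbers $b_0,\dots,b_N$, summation by parts gives
$$
b_0=\frac1N\sum_{j=1}^Nb_j+\sum_{j=1}^NW_j(b_{j-1}-b_j).
$$
Apply this to $b_j=F(h^j)-F(\xi^j)$. Insert (22) and (23), rewrite the coefficients using (17), and then apply (R1):
$$
\begin{aligned}
f(o)-f(0)
&\le\sum_jW_jG_j+\sum_{j,e}\lambda_{e,j}\Bigl[(1-m_{e,j})\,\mathbf e_{o_e}\cdot A^j_e+\bigl(m_{e,j}\mathbf e_{o_e}-p^j_e\bigr)\cdot a^j_e\Bigr]\\
&\le\sum_jW_jG_j+\sum_{j,e}\lambda_{e,j}\,\varphi^j_{e,o_e}\cdot A^j_e .
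\end{aligned}
$$

The last line depends on $o$ only through the subscripts $o_e$. Draw $o$ from $y$. By (R2),
$$
\mathbb E\,\varphi^j_{e,o_e}=c_jp^j_e+\sum_{\ell=1}^k(y_{e,\ell}-x_{e,\ell})(\varphi^j_{e,\ell}-\varphi^j_{e,0}).
$$
By (17) and (21), $\sum_e\lambda_{e,j}\,p^j_e\cdot A^j_e=W_jG_j$. Taking expectations therefore gives
$$
F(y)-f(0)\le\sum_j(1+c_j)W_jG_j+\langle g_f(x),y-x\rangle .
$$
Finally, $(1+c_j)W_j=1/\alpha$ for every $j$, and $\sum_jG_j=F(\xi^N)-f(0)$. With (19), this proves (1). ∎

## 5. Proof of Theorem 2

### 5.1 Fractional and online optimization

In (20), replace each $A^j_e$ by the vector of marginals of $e$ at one labeling of the other elements drawn from $\xi^{j,e}$. This takes $Nn(k+1)$ value queries and gives an unbiased estimate $\hat g$ of $g_f(x)$.

By (R3), (F3) and (18), every coordinate of $\hat g$ has absolute value at most $2L$. Thus $\|\hat g\|_2\le H:=2L\sqrt{nk}$. The diameter of $\mathcal K(P)$ is at most $D:=\sqrt{2n}$.

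We use two standard deterministic online algorithms. For any vectors $\hat g_t$ of norm at most $H$, each produces points $x_t\in\mathcal K(P)$ and bounds $\sum_{t\le T}\langle\hat g_t,y-x_t\rangle$ by some $R_T$, for all $y\in\mathcal K(P)$.

- Projected gradient ascent has $R_T=DH\sqrt T$ [Z].
- Online conditional gradient has $R_T=O(DHT^{3/4})$ and uses one linear optimization per round [HK; H, Chapter 7].

Run either algorithm with $\hat g_t$ estimating $g_{f_t}(x_t)$, and play $a_t=\Phi(x_t)\in\mathcal K(P)$. Sum (1) over $t$ and use conditional unbiasedness. For every $y\in\mathcal K(P)$,
$$
\alpha\sum_t\bigl(F_t(y)-f_t(0)\bigr)-\mathbb E\sum_t\bigl(F_t(a_t)-f_t(0)\bigr)\le\alpha R_T .
$$

Projected gradient ascent gives the bound in (c).

For (a), take $f_t=f$, use online conditional gradient with $T=O(n^4k^2/\varepsilon^4)$, and return a uniformly random $a_t$. Linear optimization over $\mathcal K(P)$ reduces to linear optimization over $P$, by giving each element its best label.

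### 5.2 Matroids

Delete loops. Every element has a label with nonnegative marginal at every labeling. Hence the optima over independent sets and over bases coincide, and $L\le\mathrm{OPT}-f(0)$. Apply (a) with $P$ the base polytope.

Round the resulting $x$ as in [ZHW]. For each $e$, independently draw a label with probabilities $x_{e,i}/|x_e|$, choosing arbitrarily if $x_e=0$. With these labels fixed, $f$ is a submodular function of the support.

Randomized pipage rounding [CCPV] turns $(|x_e|)_e$ into a random base. For every submodular set function, the expected value of that base is at least the multilinear extension at $(|x_e|)_e$. Averaging over the labels gives $\mathbb E[f(s)\mid x]\ge F(x)$.

This proves (b) for matroids. The rounding makes no value queries, so it also proves the last assertion of (c).

### 5.3 Knapsacks

We use partial enumeration in the manner of [KST]. Subtract a constant so that $f(0)=0$. Let $d$ be the number of knapsacks, assume $\varepsilon<1/2$, and put
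$$
\tau=\frac{\varepsilon^4}{16d^3},\qquad K=\Bigl\lceil\frac d{\tau\varepsilon}\Bigr\rceil .
$$
For every feasible labeling $B$ with at most $K$ selected elements, do the following.

1. Let $b_1,\dots,b_d$ be the remaining capacities. Let $U$ consist of the unselected elements whose cost is at most $\tau b_i$ in every knapsack $i$.
2. Apply (a) to the $k$-submodular function $f_B(s)=f(B\cup s)-f(B)$ on $U$, with the residual knapsack polytope. Call the result $x$.
3. Draw $X$ from $(1-\varepsilon)x$. Record $B$, and record $B\cup X$ if it is feasible.

Return the best recorded labeling.

Let $o$ be optimal, with support $O$. If $|O|\le K$, then $o$ is recorded, so assume $|O|>K$. The restriction of $f$ to sublabelings of $o$ is a submodular set function on $O$. It is monotone, because its smallest marginals are the values $f(o)-f(o|_{O\setminus\{e\}})\ge0$.

Let $B$ consist of the first $K$ elements of $o$ in greedy order. Then $f(B)\ge0$, and each remaining element of $o$ has marginal at most $\mathrm{OPT}/K$ at $B$. At most $d/\tau$ of the remaining elements lie outside $U$. Dropping them leaves a feasible residual labeling $o'$ with
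$$
f_B(o')\ge\mathrm{OPT}-f(B)-\varepsilon\,\mathrm{OPT}.
$$

Every feasible residual labeling, including every singleton in $U$, has $f_B$-value at most $\mathrm{OPT}$. By (F2), the extension of $f_B$ is concave along rays from $0$. So (a) gives
$$
\mathbb E f_B(X)\ge(1-\varepsilon)\bigl(\alpha f_B(o')-\varepsilon\,\mathrm{OPT}\bigr)\ge\alpha f_B(o')-2\varepsilon\,\mathrm{OPT}.
$$

It remains to bound the contribution of infeasible samples. Condition on $x$. Let $Y_i$ be the cost of $X$ in knapsack $i$ divided by $b_i$, with $Y_i=0$ if $b_i=0$. Then $\mathbb EY_i\le1-\varepsilon$ and $\operatorname{Var}Y_i\le\tau$. By Chebyshev's inequality, $X$ is infeasible with probability at most $d\tau/\varepsilon^2$.

Split $X$ into feasible parts by starting a new part whenever the next element does not fit. Every part but the last uses more than half of some capacity, so there are at most $1+2\sum_iY_i$ parts. Subadditivity gives
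$$
f_B(X)\le\Bigl(1+2\sum_iY_i\Bigr)\mathrm{OPT}.
$$
The factor in parentheses has $L^2$-norm at most $1+2\sqrt2\,d\le4d$. By Cauchy–Schwarz,
$$
\mathbb E\bigl[f_B(X)\mathbf 1\{X\text{ infeasible}\}\bigr]\le\frac{4d\sqrt{d\tau}}\varepsilon\,\mathrm{OPT}=\varepsilon\,\mathrm{OPT}.
$$
The expected output value is therefore at least
$$
f(B)+\alpha f_B(o')-3\varepsilon\,\mathrm{OPT}\ge(\alpha-4\varepsilon)\mathrm{OPT}.
$$
Rescaling $\varepsilon$ completes the proof. ∎

## 6. Proof of Theorem 3

We use three known results. For fixed $k\ge2$ and $\varepsilon>0$, polynomially many value queries do not suffice for a randomized algorithm to achieve:

- **(H1)** ratio $k/(2k-1)+\varepsilon$ for unconstrained nonnegative monotone $k$-submodular maximization [C, Theorem 1.1];
- **(H2)** ratio $1/2+\varepsilon$ for unconstrained nonnegative $2$-submodular maximization [WZ], which builds on [FMV];
- **(H3)** ratio $1-1/\mathrm e+\varepsilon$ for maximizing a monotone submodular set function $g$, with $g(\varnothing)=0$, under a cardinality constraint [NW, V].

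The unconstrained problem is the cardinality problem with bound $n$. Item 1 follows from (H1), and from (H3) applied to $f(s)=g(\operatorname{supp}s)$. Item 2 follows from (H1) and (H2). Subtracting $f(0)$ gives item 3 for $k=2$ and $k\ge8$.

It remains to exclude ratio $\alpha_*+\varepsilon$ for real-valued functions. Suppose an algorithm achieves it. We contradict (H3) by adding a linear term to a submodular function, a device also used for lower bounds in [SVW].

Let $g$ be as in (H3), and let $M=\max_{|S|\le r}g(S)>0$. The largest singleton value determines $M$ within a factor $r$. By trying polynomially many values and keeping the best result, we may assume that we know $v$ with $(1-\varepsilon/2)M\le v\le M$.

Put $b=(1-\alpha_*)/(1+\alpha_*)\in(0,1)$. For a labeling $s$, let $S=\{e:s_e=1\}$, and define
$$
f(s)=(1+b)\,g(S)+\frac{bv}r\bigl(|\operatorname{supp}s|-2|S|\bigr).
$$
The marginal of label $1$ is nonincreasing in $s$ and is at least $-bv/r$. Every other label has marginal $bv/r$. So $f$ is $k$-submodular, with $f(0)=0$. Its optimum under $|\operatorname{supp}s|\le r$ is at least $(1+b)M-bv\ge M$.

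The concave function
$$
J(t)=(1+b)(1-\mathrm e^{-t})+b(1-2t)
$$
is maximized where $\mathrm e^{-t}=2b/(1+b)=1-\alpha_*$. By the definition of $\alpha_*$, this point is $t=(1+\alpha_*)/2$. Hence $\max J=(1+b)\alpha_*-b\alpha_*=\alpha_*$.

Let $s$ be the output of the algorithm on $f$. Put
$$
t=\frac{|S|}r\in[0,1],\qquad \beta=\frac{g(S)}M-(1-\mathrm e^{-t}).
$$
Then
$$
\frac{f(s)}M\le J(t)+(1+b)\beta+\frac\varepsilon2\le\alpha_*+2\beta_++\frac\varepsilon2 .
$$
Since $\mathbb Ef(s)\ge(\alpha_*+\varepsilon)M$, we get $\mathbb E\beta_+\ge\varepsilon/4$.

Extend $S$ to a set $S'$ by $r-|S|$ greedy steps for $g$. Each step multiplies the gap to $M$ by at most $1-1/r$. So, when $\beta\ge0$,
$$
M-g(S')\le\mathrm e^{-(1-t)}(\mathrm e^{-t}-\beta)M\le\frac{1-\beta}{\mathrm e}M .
$$
The better of $S'$ and the ordinary greedy solution therefore has value at least $(1-1/\mathrm e+\beta_+/\mathrm e)M$. Its expected ratio is at least $1-1/\mathrm e+\varepsilon/(4\mathrm e)$, which contradicts (H3). ∎
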